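\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kw}{{\mathcal W}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Mon}{{\rm Mon}}
\newcommand{\Bir}{{\rm Bir}}

\begin{document}
\title{Infinitely many uniruled divisors on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

Every complex projective K3 surface contains infinitely many rational
curves \cite{CGL}. In higher dimension one expects a projective
hyperk\"ahler manifold to contain infinitely many uniruled divisors, so
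that its rational curves are Zariski dense. We prove this for all known
deformation types in the following range.

\begin{theorem}\label{main}
Let $X$ be a projective hyperk\"ahler manifold of dimension at least four,
of ${\rm K3}^{[n]}$, generalized Kummer, ${\rm OG6}$ or ${\rm OG10}$ type.
Then $X$ contains infinitely many uniruled prime divisors in each of the
following cases:

{\rm a)} The number $b_2(X)-\rho(X)$ is odd.

{\rm b)} One has $\rho(X)\ge5$ or, more generally, $\rho(X)\ge3$ and
$\NS(X)$ contains a non-zero isotropic class.

{\rm c)} The variety $X$ cannot be defined over $\overline\IQ$.

{\rm d)} There is a model of $X$ over a number field whose Galois group has
Zariski dense image in ${\rm O}(T_\ell)$, or which has only finitely many
supersingular reductions.
\end{theorem}

Here $T\subset H^2(X,\IZ)$ is the transcendental lattice and
$T_\ell\subset H^2(X,\IQ_\ell(1))$ is the orthogonal complement of
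$\NS(X)$. A good reduction is called \emph{supersingular} if all
eigenvalues of Frobenius on $T_\ell$ are roots of unity.

Uniruled divisors were constructed by deformation in \cite{CMP,MoP}. The
closest earlier result is due to Beri, Mongardi and Pacienza \cite{BMP}.
They treat the ${\rm K3}^{[n]}$ and Kummer types with two exceptions:
varieties of maximal Picard number, and varieties of Picard number one over
$\overline\IQ$. Part b) removes the first exception. Part d) addresses the
second. For instance, the monodromy group of a moduli space of polarized
manifolds of ${\rm K3}^{[n]}$ type is arithmetic and contains reflections,
so by Hilbert irreducibility d) applies to a Zariski dense set of its
$\overline\IQ$-points of Picard number one. For O'Grady's two types the
theorem settles every Picard number other than two and four. In particular,
it covers all such manifolds of Picard number one.

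We do not prove the expectation in full. At most countably many varieties
remain. They are defined over number fields and have infinitely many
supersingular reductions. Taking \cite{BMP} into account, they have
$\rho=1$ in the two infinite series and $\rho\in\{2,4\}$ for O'Grady's
types. The obstacle is that a supersingular reduction may be uniruled.

The proof uses only two properties of the deformation class. The first is
$b_2\ge7$. The second is the SYZ property: every non-zero nef isotropic
divisor class is a multiple of $\pi^*\ko(1)$ for a Lagrangian fibration
$\pi$ over $\IP^n$. For the four known types see
\cite{BM,Ma2,Mat,MO,MR,Yo}. The preprints \cite{SYZ,OA} concern this
property in general, but we do not use them.

For the second half of d) we need the following result from \cite{SSTT,Ta}.

\begin{theorem}{\bf (Shankar--Shankar--Tang--Tayou, Tayou)}\label{jump}

{\rm i)} Consider the {\rm GSpin} Shimura variety of a maximal lattice of
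signature $(b,2)$ with $b\ge3$. A point over a number field that lies on no
special divisor lies on a special divisor modulo infinitely many places.

{\rm ii)} The geometric Picard number of a K3 surface over a number field
jumps at infinitely many places.
\end{theorem}

The last section collects what is needed in positive characteristic. All
curves are constructed and deformed over $\IC$, and only one Cartier
divisor is reduced modulo $p$.

\medskip

{\bf Credits:} The use of jumps of the Picard number modulo $p$ goes back,
for K3 surfaces, to Bogomolov--Hassett--Tschinkel \cite{BHT} and
Li--Liedtke \cite{LL}. Gluing rulings is the mechanism behind the
regeneration results in \cite{CGL,MoP}. The idea of dominating a fibred
variety by its Tate--Shafarevich twists is taken from the work of Bogomolov
and Tschinkel on elliptic K3 surfaces \cite{BT}.

\section{Ruled divisors}\label{ruled}

All hyperk\"ahler manifolds below have dimension $2n\ge4$ and belong to one
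deformation class with the two properties above. We fix a component $\gM$
of the moduli space of marked manifolds, with lattice $\Lambda$ and
Beauville--Bogomolov form $q(a)=(a,a)$. The monodromy group $\Mon$ has
finite index in ${\rm O}(\Lambda)$ \cite{Ve}. Curve classes are viewed in
$\Lambda_\IQ$ by means of $q$, and $\sigma$ denotes the symplectic form. A
\emph{ruled divisor} is a uniruled prime divisor. Stable maps always have
genus zero.

\medskip

i) Let $D$ be a ruled divisor on a projective $Y$. Choose a smooth
projective model $U\to S$ of a family of rational curves covering $D$. The
pull-back of $\sigma$ to $U$ comes from a form $\sigma_S$ on $S$. As
$\sigma|_D$ has rank $2n-2$, the curves are the leaves of its kernel. So
the family is unique, and we may assume that $U\to D$ is birational. Then
$\dim S=2n-2$ and $\sigma_S$ is generically non-degenerate. We call the
curves the \emph{rulings} of $D$ and write $R_D$ for their class. For
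$\alpha\in H^{1,1}(Y)$ one has
$$\int_D\alpha\,(\sigma\bar\sigma)^{n-1}
=(\alpha,R_D)\int_S(\sigma_S\bar\sigma_S)^{n-1}.$$
By the Fujiki relation, the left hand side is a fixed positive multiple of
$(\alpha,D)$. Hence $[D]$ is a positive multiple of $R_D$.

\medskip

ii) We use the following result of Ran \cite{Ran}, in the form of
\cite[Sect.\ 3]{CMP}. Let $M$ be a component of dimension $2n-2$ of the
space of stable maps to $Y$ of class $\beta$, whose general member is
generically unramified on each component. Then, at a general point of $M$,
the relative space of stable maps is equidimensional of relative dimension
$2n-2$, and in particular open, over the Hodge locus of $\beta$ in
${\rm Def}(Y)$.

If the curves sweep out a divisor, then so do their deformations, since
quasi-finiteness of the evaluation map is an open condition. This applies
to the rulings of a ruled divisor. They form a component because $Y$ is not
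uniruled.

\medskip

iii) Let $D\ne D'$ be ruled divisors on a projective $Y$ with $(D,D')>0$.
\emph{Then there is a component of dimension $2n-2$ of the space of stable
maps whose general member consists of a general ruling of $D$ and a general
ruling of $D'$, glued at one point.}

Indeed, $\int[D][D'](\sigma\bar\sigma)^{n-1}>0$, so $\sigma^{n-1}$ is
non-zero on some component of $D\cap D'$. Choose a subvariety of
$U\times_YU'$ dominating this component. On it $\sigma$, $\sigma_S$ and
$\sigma_{S'}$ have the same pull-back. It therefore dominates both $S$ and
$S'$, and it yields a family of glued rulings.

Let $M$ be a component of the space of stable maps containing this family.
If its general member were irreducible, it would sweep out an irreducible
set containing $D\cup D'$, hence all of $Y$. So the general member is again
a pair of glued rulings, and $M\dashrightarrow S\times S'$ is generically
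finite onto its image. Both projections are dominant, and $\sigma_S$ and
$\sigma_{S'}$ have the same pull-back to $M$. Thus, at a general point, the
differentials of the two projections have the same kernel. This kernel must
then be zero, and $\dim M=2n-2$.

\medskip

iv) By \cite{AV1,AV2} there are a constant $C$ and a $\Mon$-invariant set
$\kw=-\kw\subset\Lambda$ of \emph{wall classes} $\delta$, with
$-C\le q(\delta)<0$, such that the following holds. The K\"ahler cone of
$Y\in\gM$ is one of the chambers cut out of the positive cone by the
hyperplanes $\delta^\perp$ with $\delta\in\kw\cap\NS(Y)$. The points of
$\gM$ with the same period as $Y$ correspond bijectively to these chambers
\cite[Sect.\ 5]{Ma1}. The class of a prime divisor of negative square is
proportional to a wall class.

For an isotropic $e\in\Lambda$ and $a\in\Lambda_\IQ$ orthogonal to $e$, we
shall use the Eichler transvection
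$$E_{e,a}(v)=v+(v,e)a-(v,a)e-\tfrac12q(a)(v,e)e.$$
It lies in $\Mon$ when $a$ is sufficiently divisible.

\medskip

v) Call $(Y,f)$ \emph{admissible} if $Y\in\gM$ is projective and
$f\in\NS(Y)$ is primitive, nef, isotropic and orthogonal to no wall class
in $\NS(Y)$.

\begin{proposition}\label{vertical}
If $(Y,f)$ is admissible, then $Y$ contains a ruled divisor $D$ with
$R_D=cf$ for some $c>0$. The smallest such $c$ depends only on the
$\Mon$-orbit of $\{f,-f\}$.
\end{proposition}

\begin{proof}
A ruled divisor with $(R_D,f)=0$ has non-negative square by i), iv) and
admissibility. So $R_D$ is a positive multiple of $f$. For the existence it
is thus enough to find a ruled divisor that is vertical for the Lagrangian
fibration $\pi:Y\to\IP^n$ defined by $f$.

Suppose there is none. For a very general line $\Gamma\subset\IP^n$, the
preimage $Y_\Gamma$ is smooth and no component $F$ of a fibre of
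$Y_\Gamma\to\Gamma$ is uniruled. Let $H$ be ample. Since $K_{Y_\Gamma}$ is
pulled back from $\Gamma$, adjunction shows that the normalization
$\widetilde F$ satisfies $K_{\widetilde F}H^{n-1}\le0$. The inequality is
strict if the fibre is reducible or $F$ is not normal, and then $F$ is
uniruled by Miyaoka--Mori. Hence all reduced fibres are irreducible and
normal. By Hwang and Oguiso \cite{HO}, the components of a general singular
fibre have smooth normalization. So all reduced fibres are smooth.

After a finite base change and normalization we obtain a smooth family
$Y'\to\Gamma'$ whose fibres are abelian varieties, and a map $g:Y'\to Y$
that is a Lagrangian immersion on each fibre. Then $g^*T_Y$ is an extension
of $T_{Y'/\Gamma'}^*$ by $T_{Y'/\Gamma'}$, and both are pulled back from
the curve $\Gamma'$. It follows that $\int c_2(Y)f^{n-1}H^{n-1}=0$.
However, $\int c_2(Y)\alpha^{2n-2}$ is a positive multiple of
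$q(\alpha)^{n-1}$, so this number is a positive multiple of $(f,H)^{n-1}$.
This contradiction proves the existence. The possible values of $c$ form a
discrete set, so there is a smallest one.

Let $\gM_f\subset\gM$ be the locus where $f$ is of type $(1,1)$ and lies in
the closure of the positive cone. It maps by a local isomorphism onto one
of the two components of $f^\perp$ in the period domain. By iv), the map is
bijective over very general points. So $\gM_f$ is connected, cf.\
\cite[Sect.\ 4]{Ma2}. The manifolds on which the stable maps of class $cf$
sweep out a divisor form a closed analytic subset of $\gM_f$, by the
properness of spaces of curves of fixed class in K\"ahler families. By ii),
this subset contains a neighbourhood of $Y$. Hence it is all of $\gM_f$.

If $(Y_1,f)$ is another admissible pair, we thus find a ruled divisor
$D_1\subset Y_1$ such that $cf-R_{D_1}$ is effective or zero. As $f$ is
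nef, $(R_{D_1},f)=0$, and so $R_{D_1}=c_1f$ with $c_1\le c$. By symmetry
the two minima agree. Changing the marking by an element of $\Mon$ does not
affect them. Finally, the complex conjugate manifold $\overline Y$ lies on
a twistor line through $Y$, hence in $\gM$. The pair $(\overline Y,-f)$ is
admissible and has the same minimum.
\end{proof}

vi) Let $(\kx,H)\to B$ be a polarized family over $\overline\IQ$, where $B$
is a smooth connected variety that is \'etale over the moduli stack. Its
geometric generic fibre has Picard number one. A \emph{Noether--Lefschetz
divisor} is a prime divisor $Z\subset B$ whose geometric generic fibre has
larger Picard number. By the local Torelli theorem this number is two.

\begin{proposition}\label{break}
For every Noether--Lefschetz divisor $Z$ there is a prime divisor
$\kd\subset\kx$ dominating $B$ with the following properties. It is swept
out by a component of the relative space of stable maps. Its geometric
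generic fibre over $Z$ has a component whose class is not proportional
to $H$.
\end{proposition}

\begin{proof}
Let $Y$ be a very general complex fibre over $Z$, marked so that
$Y\in\gM$, and put $N=\NS(Y)$. The lattice $N^\perp$ is indefinite of rank
at least five. So it contains primitive isotropic vectors $e,e'$ with
$d:=(e,e')>0$. Choose $0\ne x\in N$ orthogonal to $H$ and set
$$\gamma_\pm=m(aH\pm x).$$
We first take $a\gg0$. Then $\gamma_\pm$ are ample and orthogonal to no
class in $N$ with square in $[-Cd^2,0)$, because the hyperplanes orthogonal
to such classes are locally finite in the positive cone. We then take
$m>Cd^2$ sufficiently divisible.

Let $\gamma$ be one of $\gamma_\pm$ and put
$$u=e-\frac{q(\gamma)}{2d}\,e',\qquad f=\gamma+u,\qquad f'=\gamma-u.$$
Then $q(u)=-q(\gamma)$, $f=E_{e',\gamma/d}(e)$ and
$-f'=E_{e',-\gamma/d}(e)$. Thus $f$ and $-f'$ are primitive isotropic
classes in the $\Mon$-orbit of $e$, and $(f,f')=2q(\gamma)>0$. Let
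$N_1=\Lambda\cap(N_\IQ\oplus\IQ u)$. We claim that
\begin{equation}\label{walls}
\delta\in\kw\cap N_1,\quad(\delta,\gamma)\ge0
\quad\Longrightarrow\quad(\delta,f)>0\ \text{ and }\ (\delta,f')>0.
\end{equation}

Write $\delta=\delta_0+\lambda f$ with $\delta_0\in N_\IQ$. Pairing with
$e'$ shows that $d\lambda\in\IZ$, whence $d\delta_0\in N$. Suppose that
$k:=-(\delta,f)=-(\delta_0,\gamma)$ is non-negative. The assumption on
$\delta$ reads $\lambda q(\gamma)\ge k$. The Hodge index theorem gives
$q(\delta_0)\le k^2/q(\gamma)\le\lambda k$, and so
$$-C\le q(\delta)=q(\delta_0)-2\lambda k\le-\lambda k.$$
If $k>0$, then $k\ge m/d$ and $\lambda\ge1/d$, which contradicts $m>Cd^2$.
If $k=0$, then $d\delta_0$ is orthogonal to $\gamma$ and has square
$d^2q(\delta)$, which was excluded. The argument for $f'$ is the same. This
proves (\ref{walls}). Applying it to $\pm\delta$ also shows that no wall
class in $N_1$ is orthogonal to $\gamma$.

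Let $\gM_{N,\gamma}\subset\gM$ be the locus where $N$ is algebraic and
$\gamma$ is ample. By iv), it is the complement, in one component of the
period domain of $N^\perp$, of the locally finite union of the hyperplanes
$\delta^\perp$ with $\delta\in\kw\cap\gamma^\perp$. So it is connected, and
it contains a manifold $Y_1$ with $\NS(Y_1)=N_1$. By (\ref{walls}), both
$(Y_1,f)$ and $(Y_1,f')$ are admissible. Proposition \ref{vertical} gives
ruled divisors on $Y_1$ with rulings of classes $cf$ and $cf'$, where $c$
depends only on $e$.

Glue these rulings by iii). The resulting stable maps have class
$2c\gamma$, and by ii) they deform to all nearby points of
$\gM_{N,\gamma}$. At a very general such point $f$ is not algebraic, so the
node is smoothed. The smoothed maps are birational onto their images, since
the limit cycle is reduced. Hence they are the rulings of a divisor $D$
with $R_D=2c\gamma$. The existence of such a divisor is a constructible
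condition in polarized families. It therefore holds at the very general
point of $\gM_{N,\gamma}$, and so on $Y$.

We have found ruled divisors $D_+\ne D_-$ on $Y$ with rulings of classes
$2c\gamma_\pm$, for one and the same $c$. Glue them by iii). The resulting
stable maps have class $4cmaH$. By ii), they lie in a component of the
relative space of stable maps that dominates $B$. This component is defined
over $\overline\IQ$. Its general member is irreducible, as $\gamma_\pm$ are
not algebraic on the very general fibre. So it sweeps out a prime divisor
$\kd\subset\kx$. This divisor contains $D_+$, whose class is proportional
to $aH+x$.
\end{proof}

\section{The proof}

Choose a polarization $H$ on $X$ and a family $\kx\to B$ as in vi) with $X$
as a complex fibre. Let $o$ be the corresponding point of the scheme $B$.
If $o$ is not closed, put $\kb=B$. If $o$ is closed, we descend the family
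and the point to a number field $K$. We then spread them out to a smooth
projective family over a smooth $\ko_K[1/N_0]$-scheme $\kb$ with a section,
where $\ell$ divides $N_0$. In either case $\kb$ is regular, and so is the
total space, which we still call $\kx$.

Let $V\subset\kb$ be the closure of $o$. For a geometric point $z$ of $V$,
let $\kb_{(z)}$ be the strict henselization. The groups
$H^2(\,\cdot\,,\IQ_\ell(1))$ of all geometric fibres over $\kb_{(z)}$ are
identified, compatibly with the specialization of divisors. We regard $X$
as one of these fibres. Call $z$ \emph{useful} if the following two
conditions hold:

-- The fibre $X_z$ is not uniruled.

-- There is a geometric point $t$ of $\kb_{(z)}$, lying over the generic
point of a Noether--Lefschetz divisor in characteristic zero, such that
$\NS(X_t)$ is not contained in $\NS(X)\otimes\IQ_\ell$.

\medskip

{\bf 1st step.} \emph{If the useful points are Zariski dense in $V$, then
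$X$ contains infinitely many ruled divisors.}

Suppose that $D_1,\ldots,D_r$ are all the ruled divisors on $X$. They are
defined over a finite extension of the residue field of $o$. Over a dense
open subset of $V$ all their specializations are geometrically irreducible.
Choose a useful $z$ in this subset, together with $t$.

Apply Proposition \ref{break} to the Noether--Lefschetz divisor of $t$. In
the arithmetic case, replace $\kd$ by the closure in $\kx$ of the union of
its conjugates over $K$. As $\kx$ is regular, $\kd$ is a Cartier divisor.
Spaces of stable maps of bounded degree are proper over $\kb$, so every
geometric fibre of $\kd$ is a union of rational curves of bounded degree.
Since $X_z$ is not uniruled, it is not contained in $\kd$. Therefore $\kd$
is flat over $\kb_{(z)}$.

The fibre of $\kd$ in $X$ is supported on $\bigcup D_i$. By flatness,
$\kd_z$ is supported on the specializations of the $D_i$. These are
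irreducible, so all components of $\kd_z$ have their classes in
$\NS(X)_\IQ$. On the other hand, $\kd_t$ has a component $D$ whose class
spans $\NS(X_t)_\IQ$ together with $H$. It specializes to a divisor
supported on $\kd_z$. Hence $[D]\in\NS(X)_\IQ$, which contradicts the
choice of $t$.

\medskip

{\bf 2nd step.} In case c) the point $o$ is not closed. So $\dim V>0$ and
the family over $V$ is not isotrivial. By Oguiso's theorem \cite{Og}, the
points $z\in V(\IC)$ with $\rho(X_z)>\rho(X)$ are dense. For such a point
choose $x\in\NS(X_z)$ outside $\NS(X)_\IQ$. By the local Torelli theorem,
$x$ stays algebraic along a divisor in $\kb_{(z)}$, and we let $t$ be its
geometric generic point. The fibre $X_z$ is not uniruled, as its canonical
bundle is trivial and the characteristic is zero. So $z$ is useful, and c)
follows from the first step.

\medskip

{\bf 3rd step.} In cases a) and d) we may now assume that $o$ is closed.
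The last section shows that a place is useful as soon as some, but not all,
eigenvalues of its Frobenius on $T_\ell$ are roots of unity. It also shows
that there are infinitely many such places in case a), and in case d) if
${\rm rk}\,T\ge3$. If ${\rm rk}\,T=2$, then $\rho(X)\ge5$. Thus only b)
remains.

\medskip

{\bf 4th step.} \emph{If $\Bir(X)$ is infinite, then $X$ contains
infinitely many ruled divisors.}

Apply Proposition \ref{break} to any Noether--Lefschetz divisor in $B$. The
fibre of $\kd$ in $X$ is a non-empty sum of ruled divisors. Its class is a
multiple of $H$, because the generic Picard number is one. The group
$\Bir(X)$ permutes the ruled divisors. If there were only finitely many, a
subgroup of finite index would fix each of them, and hence fix $H$. But the
stabilizer of an ample class in $\Bir(X)$ is finite.

\medskip

{\bf 5th step.} Assume b). An indefinite lattice of rank at least five
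represents zero, so in both cases there is a primitive isotropic class
$f\in\NS(X)$ with $(f,H)>0$. As wall classes have bounded square, only
finitely many walls cross the segment from $H$ to $f$. So $f$ lies in the
closure of a chamber. By iv), after passing to a birational model, we may
assume that $f$ is nef. This does not change the set of ruled divisors. Let
$\pi:X\to\IP^n$ be the Lagrangian fibration defined by $f$.

We recall the Tate--Shafarevich twists of $\pi$, see
\cite[Sect.\ 7]{Ma2} and \cite{AR}. Represent a generator of
$H^1(\IP^n,\Omega^1)$ by a cocycle of closed one-forms $\eta_{ij}$. Let
$\xi_{ij}$ be the vertical vector fields dual to $\pi^*\eta_{ij}$ under
$\sigma$. Regluing $X$ by the flows $\exp(s\xi_{ij})$ gives a family of
holomorphic symplectic manifolds $X^s$, $s\in\IC$. For a suitable scaling
of the cocycle, $X^s$ has period $\sigma+sf$. All $X^s$ are K\"ahler
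\cite{SV}.

The generic fibre of $\pi$ is a torsor of some finite order $d$ under an
abelian variety. For $m\equiv1\pmod d$ there is therefore a rational
self-map $\varphi_m$ of $X$ over $\IP^n$ which is affine with linear part
$m$ on the general fibre. It satisfies
$\varphi_m\circ\exp(s\xi_{ij})=\exp(ms\xi_{ij})\circ\varphi_m$. So it
induces dominant meromorphic maps $X^{s/m}\dashrightarrow X^s$.

Choose $0\ne w\in T$ with $E_{f,w}\in\Mon$ and put $s=-(\sigma,w)$. Then
$X^s$ has period $E_{f,w}(\sigma)$, so it is bimeromorphic to $X$ by the
global Torelli theorem \cite{Ve}. The manifold $X':=X^{s/m}$ has period
$E_{f,w/m}(\sigma)$. It is thus projective with $\rho(X')=\rho(X)$, and it
dominates $X$. Its transcendental lattice is
$$T'=\Lambda\cap\Big\{\tau-\frac{(\tau,w)}{m}f\ \Big|\ \tau\in T_\IQ\Big\}.$$
Let $m\equiv1\pmod d$ be a large prime. After localizing at $m$, the
lattice $\Lambda$ is unimodular and equal to $T\oplus\NS(X)$. Moreover,
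$T'$ becomes isometric to the sublattice of index $m$ in $T$ defined by
$(\tau,w)\equiv0\pmod m$. Hence $m^2$ divides the discriminants of $T'$ and
of $\NS(X')$.

Suppose that $\Bir(X')$ is finite. Then the reflections in the prime
divisors of negative square generate a subgroup of finite index in
${\rm O}(\NS(X'))$ \cite[Sect.\ 6]{Ma1}. By Nikulin \cite{Ni}, there are up
to scaling only finitely many reflective hyperbolic lattices of a given
rank $\rho\ge3$. The scaling is bounded as well, since $\NS(X')$ contains a
wall class. This bounds $m$.

Consequently $\Bir(X')$ is infinite for large $m$, and $X'$ contains
infinitely many ruled divisors by the fourth step. The generically finite
map $X'\dashrightarrow X$ sends all but finitely many of them onto ruled
divisors of $X$, and only finitely many have the same image. This finishes
the proof of Theorem \ref{main}.

\section{The useful places}

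We keep the notation of the previous section, with $o$ closed. Let $z$ be a
geometric point of $V$ over a finite place of $K$.

\medskip

{\bf 1.} \emph{If $X_z$ is uniruled, then it is supersingular.}

Let $\psi:\IP^1\times S\dashrightarrow X_z$ be dominant with
$\dim S=2n-1$. By de Jong's theorem we may take $S$ smooth and projective,
and we may choose a smooth projective alteration $W$ of the graph of
$\psi$. Denote its projections by $g:W\to\IP^1\times S$ and $h:W\to X_z$.
Everything is defined over a finite field. For each of these varieties, let
$H^2_{\rm tr}$ be the part of $H^2(\,\cdot\,,\IQ_\ell(1))$ on which the
eigenvalues of Frobenius are not roots of unity.

The map $\psi$ is defined outside a subset of codimension two. So by purity
each $\alpha\in H^2_{\rm tr}(X_z)$ has a pull-back
$\psi^*\alpha\in H^2_{\rm tr}(\IP^1\times S)=H^2_{\rm tr}(S)$. The class
$h^*\alpha-g^*\psi^*\alpha$ vanishes on a dense open subset of $W$ and is
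thus a combination of divisor classes. As it lies in $H^2_{\rm tr}(W)$, it
is zero.

Since $\dim S<2n$, we get $h^*\alpha^{2n}=0$, and the Fujiki relation gives
$q(\alpha)=0$. So $q$ vanishes on $H^2_{\rm tr}(X_z)$. But this space is an
orthogonal direct summand of $H^2(X_z,\IQ_\ell(1))$, on which $q$ is
non-degenerate. Hence it is zero.

\medskip

{\bf 2.} After replacing $B$ by an \'etale cover and enlarging $K$, the
period map is an \'etale $K$-morphism from $B$ to a GSpin Shimura variety
for the quadratic space $(H^\perp_\IQ,-q)$. It identifies the primitive
second cohomology with the standard $\ell$-adic local system, see
\cite{An,Bi}. After enlarging $N_0$, it extends to an \'etale morphism from
$\kb$ to the smooth integral model.

Each geometric point $y$ of this model carries a lattice $L(y)$ of special
endomorphisms, which embeds into the fibre of the local system. We need
three facts.

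{\bf i)} In characteristic zero, $L(y)_\IQ$ is the space of rational Hodge
classes \cite[Sect.\ 4]{AGHM}.

{\bf ii)} Over $\overline{\mathbb F}_p$, the space $L(y)\otimes\IQ_\ell$
consists of all vectors fixed by a power of Frobenius. This is
\cite[Thm.\ 6.4]{MP}, whose hypothesis on independence of $\ell$ holds by
\cite{Ki}.

{\bf iii)} The locus over which a non-zero element of $L(y)$ deforms is a
divisor that is flat over $\IZ[1/N_0]$ \cite[Sect.\ 4.5]{AGHM}.

Suppose that some eigenvalue of the Frobenius at $z$ on $T_\ell$ is a root
of unity. By ii), there is an $x\in L(z)$ outside
$\NS(X)\otimes\IQ_\ell$. By iii), it deforms along a divisor in
$\kb_{(z)}$ with a geometric generic point $t$ of characteristic zero. By
i), one has $x\in\NS(X_t)_\IQ$. If in addition $X_z$ is not supersingular,
then {\bf 1.} shows that $z$ is useful.

Note that the existence of infinitely many places with these two properties
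is unaffected by finite extensions of $K$.

\medskip

{\bf 3.} Assume a). An isometry of a quadratic space of odd dimension has
an eigenvalue $\pm1$. So it suffices to find infinitely many places that
are not supersingular. Enlarge $K$ so that the Galois group acts trivially
on $H^2(X,\IZ/\ell^2(1))$. A supersingular Frobenius is then unipotent. If
almost all places were supersingular, the Chebotarev theorem would show
that the whole Galois group acts unipotently. This is impossible, since
$h^{2,0}(X)\ne0$ gives $T_\ell$ a non-zero Hodge--Tate weight.

\medskip

{\bf 4.} Assume d). By {\bf 3.} we may suppose that ${\rm rk}\,T$ is even
and at least four.

First let the Galois image be Zariski dense in ${\rm O}(T_\ell)$. An
isometry of determinant $-1$ has the eigenvalue $-1$. Only finitely many
polynomials over $\IQ_\ell$ of degree ${\rm rk}\,T$ are monic with all
their roots being roots of unity. The characteristic polynomial is not
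constant on the non-identity component of ${\rm O}(T_\ell)$. So the Galois
elements of determinant $-1$ that avoid these polynomials form a non-empty
open set, stable under conjugation. The Chebotarev theorem and {\bf 2.} now
give infinitely many useful places.

Finally, suppose that only finitely many reductions are supersingular. The
period of $X$ is an algebraic point of the Shimura subvariety attached to
$T_\IQ$, and it lies on no special divisor of this subvariety. If
${\rm rk}\,T\ge5$, we apply Theorem \ref{jump}, i) to a maximal lattice in
$(T_\IQ,-q)$. If ${\rm rk}\,T=4$, an even sublattice of finite index in $T$
embeds primitively into the K3 lattice. The same point then defines a K3
surface over a number field whose transcendental Galois representation is
$T_\ell$, and we apply Theorem \ref{jump}, ii). In both cases there are
infinitely many places at which Frobenius has a root of unity among its
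eigenvalues on $T_\ell$. Almost all of them are not supersingular, and so
they are useful by {\bf 2.}

\begin{thebibliography}{99}
\bibitem{AR} A.\ Abasheva, V.\ Rogov, \emph{Shafarevich--Tate groups of
holomorphic Lagrangian fibrations}, arXiv:2112.10921.
\bibitem{AV1} E.\ Amerik, M.\ Verbitsky, \emph{Rational curves on
hyperk\"ahler manifolds}, Int.\ Math.\ Res.\ Not.\ (2015).
\bibitem{AV2} E.\ Amerik, M.\ Verbitsky, \emph{Morrison--Kawamata cone
conjecture for hyperk\"ahler manifolds}, Ann.\ Sci.\ \'ENS 50 (2017).
\bibitem{An} Y.\ Andr\'e, \emph{On the Shafarevich and Tate conjectures for
hyperk\"ahler varieties}, Math.\ Ann.\ 305 (1996).
\bibitem{AGHM} F.\ Andreatta, E.\ Goren, B.\ Howard, K.\ Madapusi Pera,
\emph{Faltings heights of abelian varieties with complex multiplication},
Ann.\ of Math.\ 187 (2018).
\bibitem{BM} A.\ Bayer, E.\ Macr\`i, \emph{MMP for moduli of sheaves on K3s
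via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent.\
Math.\ 198 (2014).
\bibitem{BMP} P.\ Beri, G.\ Mongardi, G.\ Pacienza, \emph{On the Zariski
density of rational curves on IHS manifolds}, preprint (2025).
\bibitem{Bi} W.\ Bindt, \emph{Shimura stacks and the moduli of
hyperk\"ahler varieties}, thesis, Amsterdam (2021).
\bibitem{BHT} F.\ Bogomolov, B.\ Hassett, Yu.\ Tschinkel,
\emph{Constructing rational curves on K3 surfaces}, Duke Math.\ J.\ 157
(2011).
\bibitem{BT} F.\ Bogomolov, Yu.\ Tschinkel, \emph{Density of rational
points on elliptic K3 surfaces}, Asian J.\ Math.\ 4 (2000).
\bibitem{CMP} F.\ Charles, G.\ Mongardi, G.\ Pacienza, \emph{Families of
rational curves on holomorphic symplectic varieties and applications to
0-cycles}, Compos.\ Math.\ 160 (2024).
\bibitem{CGL} X.\ Chen, F.\ Gounelas, C.\ Liedtke, \emph{Curves on K3
surfaces}, Duke Math.\ J.\ 171 (2022).
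\bibitem{HO} J.-M.\ Hwang, K.\ Oguiso, \emph{Characteristic foliation on
the discriminant hypersurface of a holomorphic Lagrangian fibration},
Amer.\ J.\ Math.\ 131 (2009).
\bibitem{SYZ} \emph{Hyperk\"ahler SYZ conjecture}, preprint,
arXiv:2610.12277.
\bibitem{Ki} M.\ Kisin, \emph{Mod $p$ points on Shimura varieties of
abelian type}, J.\ Amer.\ Math.\ Soc.\ 30 (2017).
\bibitem{LL} J.\ Li, C.\ Liedtke, \emph{Rational curves on K3 surfaces},
Invent.\ Math.\ 188 (2012).
\bibitem{MP} K.\ Madapusi Pera, \emph{The Tate conjecture for K3 surfaces
in odd characteristic}, Invent.\ Math.\ 201 (2015).
\bibitem{Ma1} E.\ Markman, \emph{A survey of Torelli and monodromy results
for holomorphic-symplectic varieties}, in: Complex and differential
geometry, Springer (2011).
\bibitem{Ma2} E.\ Markman, \emph{Lagrangian fibrations of
holomorphic-symplectic varieties of ${\rm K3}^{[n]}$-type}, in: Algebraic
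and complex geometry, Springer (2014).
\bibitem{Mat} D.\ Matsushita, \emph{On isotropic divisors on irreducible
symplectic manifolds}, Adv.\ Stud.\ Pure Math.\ 74 (2017).
\bibitem{MO} G.\ Mongardi, C.\ Onorati, \emph{Birational geometry of
irreducible holomorphic symplectic tenfolds of O'Grady type}, Math.\ Z.\
300 (2022).
\bibitem{MoP} G.\ Mongardi, G.\ Pacienza, \emph{Regenerations and
applications}, preprint (2023).
\bibitem{MR} G.\ Mongardi, A.\ Rapagnetta, \emph{Monodromy and birational
geometry of O'Grady's sixfolds}, J.\ Math.\ Pures Appl.\ 146 (2021).
\bibitem{Ni} V.\ Nikulin, \emph{On arithmetic groups generated by
reflections in Lobachevsky spaces}, Math.\ USSR Izv.\ 16 (1981).
\bibitem{Og} K.\ Oguiso, \emph{Local families of K3 surfaces and
applications}, J.\ Algebraic Geom.\ 12 (2003).
\bibitem{OA} OpenAI, \emph{Projective-space bases of Lagrangian
fibrations}, preprint (2026), github.com/openai/math.
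\bibitem{Ran} Z.\ Ran, \emph{Hodge theory and deformations of maps},
Compos.\ Math.\ 97 (1995).
\bibitem{SSTT} A.\ N.\ Shankar, A.\ Shankar, Y.\ Tang, S.\ Tayou,
\emph{Exceptional jumps of Picard ranks of reductions of K3 surfaces over
number fields}, Forum Math.\ Pi 10 (2022).
\bibitem{SV} A.\ Soldatenkov, M.\ Verbitsky, \emph{Hermitian-symplectic and
K\"ahler structures on degenerate twistor deformations}, preprint (2024).
\bibitem{Ta} S.\ Tayou, \emph{Picard rank jumps for K3 surfaces with bad
reduction}, Algebra Number Theory 19 (2025).
\bibitem{Ve} M.\ Verbitsky, \emph{Mapping class group and a global Torelli
theorem for hyperk\"ahler manifolds}, Duke Math.\ J.\ 162 (2013).
\bibitem{Yo} K.\ Yoshioka, \emph{Bridgeland's stability and the positive
cone of the moduli spaces of stable objects on an abelian surface}, Adv.\
Stud.\ Pure Math.\ 69 (2016).
\end{thebibliography}
\end{document}
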